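\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\on}{on}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The pole-shifting threshold for multi-input\\ persistently excited linear systems}
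\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the systems $\dot x=Ax+\alpha Bu$, with any number of states and inputs, where the unknown signal $\alpha$ takes values in $[0,1]$ and has integral at least $\mu$ on every interval of length $T$. We prove that each controllable pair $(A,B)$ has a critical ratio, independent of $T$: linear feedbacks achieve arbitrarily large rates of convergence when $\mu/T$ is above it, and only bounded rates when $\mu/T$ is below it. The same holds for rates of divergence. Both critical ratios lie between $\beta/(4e)$ and $\beta$, where $\beta$ is the largest proportion of unactuated directions in a quotient of $(A,B)$. When $B$ has corank one we determine them exactly, and find that they are not feedback invariants.
\end{abstract}

\section{Introduction}

This paper is about the pole-shifting theorem for systems whose input is multiplied by a persistently exciting (PE) signal, namely
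\begin{equation}\label{system}
\dot x=Ax+\alpha(t)Bu,\qquad x\in\R^d,\quad u\in\R^m .
\end{equation}
Given $0<\mu\le T$, the signal is only known to belong to the class $\G(T,\mu)$ of measurable functions $\alpha:\R\to[0,1]$ such that
\[
\int_t^{t+T}\alpha(s)\,ds\ge\mu\qquad\text{for all }t\in\R .
\]
A constant feedback $u=Kx$ is chosen first, and it is judged by its worst performance over $\G(T,\mu)$. The best exponential rates of convergence and of divergence that can be guaranteed in this way are denoted by $\RC_{T,\mu}(A,B)$ and $\RD_{T,\mu}(A,B)$ (see Section~\ref{s-rates}). Following Chitour, Colonius and Sigalotti \cite{CCS}, one says that the \emph{generalized pole-shifting property} holds if both are infinite. For $\mu=T$ this is the same as controllability of $(A,B)$.

The stabilization of \eqref{system} was first studied in \cite{CCLS}. For controllable single-input systems, Chitour and Sigalotti \cite{CS} proved that the maximal rate of convergence is infinite when $\mu/T$ is close to $1$ and that, if $d=2$, it is finite when $\mu/T$ is small. They asked what happens in higher dimension, and whether the transition depends on $T$ and on $A$. Arbitrary rates can be recovered for Lipschitz signals in the plane \cite{MCS} and, almost surely, for certain random signals \cite{CM}. Sufficient conditions on the fraction of active time also appear in the literature on denial-of-service attacks \cite{DT}. For several inputs, it is shown in \cite{CCS} that $\RC_{T,\mu}(A,B)=\RD_{T,\mu}(-A,-B)$ under a Lie algebraic condition. That paper leaves the generalized pole-shifting property in higher dimension and with several inputs as an open problem.

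Our main result, Theorem~\ref{t-main}, addresses this problem with no assumption other than controllability. It states that there is a number $\rho_c(A,B)$ such that, \emph{for every} $T>0$,
\[
\RC_{T,\mu}(A,B)=+\infty\ \text{ if }\ \frac\mu T>\rho_c(A,B),\qquad
\RC_{T,\mu}(A,B)<+\infty\ \text{ if }\ \frac\mu T<\rho_c(A,B),
\]
and a number $\rho_d(A,B)$ playing the same role for divergence. We then locate these critical ratios by means of the algebraic invariant
\begin{equation}\label{beta}
\beta(A,B)=\max\Big\{\frac{\codim(U+\Ran B)}{\codim U}\ \Big|\ U\subsetneq\R^d\text{ a subspace},\ AU\subset U\Big\}.
\end{equation}
The pair is controllable exactly when $\beta<1$, and $B$ is onto exactly when $\beta=0$. Theorem~\ref{t-bounds} shows that
\[
\frac{\beta}{4e}\le\rho_c,\rho_d\le\beta
\]
in every dimension. It also determines $1-\rho_c$ and $1-\rho_d$ up to a logarithmic factor in general, and up to the factor $2\pi$ for generic pairs. Finally, when $\rank B=d-1$, Theorem~\ref{t-corank} shows that $\rho_c=\rho_d$ and identifies their value with the solution of a Markov-type extremal problem for polynomials. This value depends on $A$, although all controllable pairs of corank one are feedback equivalent.

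The difficulty in Theorem~\ref{t-main} is the following. Estimates valid for all $T$ come from norms that grow at a controlled rate when $\alpha=0$ and decay when $\alpha=1$. One would like to obtain such a norm by convex duality in the fraction of active time. This requires the closed loop to be irreducible in a quantitative sense. With several inputs, a good feedback may instead produce subsystems on unrelated time scales, joined by couplings so weak that only windows much longer than $T$ detect them. We prove a dichotomy: either duality applies to the fastest subsystem, or that subsystem is exponentially close to being reducible. In the second case we lower the gain, by a probabilistic use of the Yosida approximation, and then remove the coupling exactly by the \L ojasiewicz inequality. An induction over semialgebraic families of systems completes the proof.

Several ingredients have antecedents. The link between irreducibility and almost multiplicativity of norms is taken from Feng \cite{Feng}. Concavity of the joint spectral radius with respect to prescribed frequencies appears in \cite{MS,BS}. Lemma~\ref{l-balance} is a variation on arguments of Bochi \cite{Bochi}, and \eqref{beta} is a maximal slope of the kind used for quiver representations \cite{King}. What is needed here, and proved below, is a form of duality that is uniform over unbounded families of feedbacks.

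We do not settle two questions. The first is what happens when $\mu/T$ is exactly critical. The second is whether $\rho_c=\rho_d$ for every pair; in general we only prove that they differ by a factor of at most $4e$.

Section~\ref{s-prel} contains definitions and elementary facts. Section~\ref{s-gain} is devoted to the reduction of the gain and Section~\ref{s-dich} to the dichotomy. The main result is stated and proved in Section~\ref{s-main}. The estimates in terms of $\beta$ are obtained in Section~\ref{s-bounds}, and Section~\ref{s-corank} treats the corank-one case.

\section{Problem formulation and preliminaries}\label{s-prel}

We write $r(M)$ for the spectral radius of a matrix $M$, and we identify a scalar $s$ with $s\,\Id$.

\subsection{Rates of convergence and divergence}\label{s-rates}

For $K\in M_{m,d}(\R)$ set
\[
\rc_{T,\mu}(A,B,K)=-\sup\limsup_{t\to+\infty}\frac{\log|x(t)|}{t},\qquad
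\rd_{T,\mu}(A,B,K)=\inf\liminf_{t\to+\infty}\frac{\log|x(t)|}{t},
\]
where $x$ ranges over the nonzero solutions of $\dot x=(A+\alpha BK)x$ with $\alpha\in\G(T,\mu)$. The suprema of these quantities over $K$ are $\RC_{T,\mu}(A,B)$ and $\RD_{T,\mu}(A,B)$.

It is convenient to work with pairs $X=(X_0,X_1)$ in $\M_d=M_d(\R)^2$, the closed loop being $(A,A+BK)$. Conjugations, scalings and direct sums act on both components. A \emph{word} is a measurable function $\alpha:[0,t]\to[0,1]$, and we put
\[
|\alpha|=t,\qquad \on(\alpha)=\int_0^t\alpha,\qquad \off(\alpha)=t-\on(\alpha).
\]
Let $R_X(\alpha)$ be the fundamental matrix at time $t$ of $\dot x=((1-\alpha)X_0+\alpha X_1)x$. For $T>0$ and $\rho\in[0,1]$ define
\[
\Lambda_{T,\rho}(X)=\lim_{t\to+\infty}\frac1t\log\sup_{\alpha\in\G(T,\rho T)}\|R_X(\alpha|_{[0,t]})\| .
\]
By subadditivity the limit is an infimum, so $\Lambda_{T,\rho}$ is upper semicontinuous. It is invariant under conjugation and nonincreasing in $\rho$. On a direct sum it is the maximum of its values on the summands, and it does not increase when a block triangular pair is replaced by its block diagonal part. We write $\omega(X)=\Lambda_{T,0}(X)$ for the growth rate over all signals.

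\begin{lemma}\label{l-unif}
If $X=(A,A+BK)$ and $\rho=\mu/T$, then $\rc_{T,\mu}(A,B,K)=-\Lambda_{T,\rho}(X)$ and $\rd_{T,\mu}(A,B,K)=-\Lambda_{T,\rho}(-X)$. In particular, $\RD_{T,\mu}(A,B)=\RC_{T,\mu}(-A,-B)$ for every pair $(A,B)$.
\end{lemma}

\begin{proof}
The set $\G(T,\mu)$ is compact and metrizable in the weak-$\star$ topology, and $f_t=\log(|x(t)|/|x(0)|)$ is a continuous additive cocycle over the induced flow on $\G(T,\mu)\times\mathbb{RP}^{d-1}$ (see \cite{CK,CCS}). For such a cocycle, the Krylov--Bogolyubov argument and Birkhoff's theorem give a point at which $f_t/t$ converges to $\lim_t\max f_t/t$. Apply this to $f$ and to $-f$. To conclude, observe that $R_X(\alpha)^{-1}=R_{-X}(\alpha(|\alpha|-\cdot))$ and that $\G(T,\mu)$ is invariant under time reversal.
\end{proof}

\subsection{Logarithmic norms}

Given a norm on $\R^d$, let $\chi(M)$ be the least $a$ such that $\|e^{tM}\|\le e^{at}$ for all $t\ge0$. The function $\chi$ is sublinear and $\chi(M)\le\|M\|$. A norm $\nu$ extends to $\C^d$ by $\nu(z)=\max_\theta\nu(\Re(e^{i\theta}z))$ without changing the norms of real matrices, and then
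\begin{equation}\label{res}
\|(s-M)^{-1}\|\le(\Re s-\chi(M))^{-1}\qquad\text{if }\Re s>\chi(M).
\end{equation}
By John's theorem, after a linear change of coordinates, any norm is within a factor $\sqrt d$ of the Euclidean one.

\begin{lemma}\label{l-norm}
(i) If $\chi(X_i)\le a_i$ for $i=0,1$, then $\|R_X(\alpha)\|\le e^{a_0\off(\alpha)+a_1\on(\alpha)}$ for every word.

(ii) If, in some norm, the latter inequality holds for all words of one given positive length, then there is a norm in which $\chi(X_i)\le a_i$ for $i=0,1$.

(iii) If $a>0$, $\chi(M)\le a$ and $r(M)\le a$, then $\|M\|\le(4^d+2)a$.
\end{lemma}

\begin{proof}
Point (i) follows from the sublinearity of $\chi$. For (ii), take the norm $\sup_\alpha e^{-a_0\off(\alpha)-a_1\on(\alpha)}|R_X(\alpha)x|$, the supremum being over all words. For (iii), the matrix $P=2-M/a$ satisfies $\|P^{-1}\|\le1$ and $r(P)\le3$. Multiplying its Cayley--Hamilton identity by $P^{1-d}$ gives $\|P\|\le\sum_j\binom dj3^j\le4^d$.
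\end{proof}

\begin{deff}
Let $c>0$. A \emph{$(\rho,c)$-norm} for $X$ is a norm in which $\chi(X_0)\le\rho c$ and $\chi(X_1)\le(\rho-1)c$.
\end{deff}

In such a norm $\|R_X(\alpha)\|\le e^{c(\rho|\alpha|-\on(\alpha))}$. Hence
\begin{equation}\label{cert}
\Lambda_{T,\rho'}(X)\le-c(\rho'-\rho)\qquad\text{for all }T>0\text{ and }\rho'\in[0,1].
\end{equation}
A $(\rho,c)$-norm for $X$ is a $(\rho+\eps,c)$-norm for every pair close enough to $X$.

\begin{lemma}\label{l-balance}
Let $\Sigma\subset M_d(\R)$ be bounded by $L$ in the Euclidean operator norm and by $l\in(0,L]$ in some other operator norm. Then there is an invertible $D$ such that, in the Euclidean norm, $\|DgD^{-1}\|\le d^{3/2}l$ for all $g\in\Sigma$ and $\|D\|\|D^{-1}\|\le(L/l)^{d-1}$.
\end{lemma}

\begin{proof}
By John's theorem, in a suitable orthonormal basis there is $D_0=\mathrm{diag}(\delta_1,\dots,\delta_d)$, with $\delta_1\ge\dots\ge\delta_d>0$, such that $\|D_0gD_0^{-1}\|\le\sqrt d\,l$ on $\Sigma$. Define $D$ by replacing each ratio $\delta_i/\delta_{i+1}$ by its minimum with $L/l$. An entry of $DgD^{-1}$ can exceed in modulus the corresponding entry of $D_0gD_0^{-1}$ only if it lies below the diagonal and involves a modified ratio. It is then at most $L\cdot l/L$. So all entries are bounded by $\sqrt d\,l$.
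\end{proof}

\subsection{Feedback classes}

\begin{deff}
A \emph{feedback class} is a closed semialgebraic set $Z\subset\M_d$ on which $r(X_0)$ is bounded, and which is stable under conjugation and under the maps
\begin{equation}\label{stab}
(X_0,X_1)\mapsto(X_0,X_0+(X_1-X_0)S),\qquad S\in M_d(\R).
\end{equation}
\end{deff}

By the Tarski--Seidenberg theorem, the closure $Z(A,B)$ of the set of all conjugates of the pairs $(A,A+BK)$ is a feedback class. Lemma~\ref{l-unif} and upper semicontinuity give
\begin{equation}\label{RCZ}
\RC_{T,\rho T}(A,B)=-\inf_{Z(A,B)}\Lambda_{T,\rho}.
\end{equation}

We use the \L ojasiewicz inequality in the following global form \cite[Theorem 2.6.6 and Proposition 2.6.2]{BCR}. Let $f$ and $g$ be continuous semialgebraic functions on a closed semialgebraic set, with $f\ge0$, $0\le g\le1$, and $g=0$ wherever $f=0$. Then there are $C,N>0$ such that
\begin{equation}\label{loj}
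g(X)^N\le Cf(X)(1+\|X\|)^N\qquad\text{on the whole set.}
\end{equation}

\section{Reduction of the gain}\label{s-gain}

The matrix $X_1$ may be arbitrarily large compared with all the growth rates of the system. The next lemma replaces it by a matrix of controlled size, through a map of the form \eqref{stab}. It only assumes a bound on $\chi(X_1)$.

\begin{lemma}\label{l-gain}
Suppose that, in some norm, $\|X_0\|\le b$ and $\chi(X_1)\le b$. For $0<h\le1/(4b)$ set
\[
G=(1-hX_1)^{-1},\qquad X^h=\big(X_0,\;X_0+(X_1-X_0)G\big).
\]
Then $\|X_1^h\|\le3/h$ and $\chi(X^h_1)\le4b$. Moreover, for every word $\alpha$ of length $t$ and every $\eps>0$, the matrix $R_{X^h}(\alpha)$ is at distance at most
\[
2\sqrt{ht}\,(b+1/\eps)\,e^{8bt}
\]
from the closed convex hull of $0$ and of the matrices $R_X(\tilde\alpha)$ with $\off(\tilde\alpha)=\off(\alpha)$ and $|\on(\tilde\alpha)-\on(\alpha)|\le\eps$.
\end{lemma}

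\begin{proof}
By \eqref{res}, $\|G\|\le\gamma:=(1-hb)^{-1}\le4/3$. Let $Y=(G-1)/h$, so that $\chi(Y)\le(\gamma-1)/h\le4b/3$. The identity
\begin{equation}\label{X1h}
X_1^h=Y+X_0(1-G)
\end{equation}
gives the first two bounds. We compare both $X$ and $X^h$ with $\hat X=(X_0,Y)$.

Expand the solution of $\dot x=((1-\alpha)X_0-\alpha/h)x+(\alpha/h)Gx$ in powers of the last term. This shows that $R_{\hat X}(\alpha)$ is the expectation of
\[
e^{u_NX_0}G\cdots Ge^{u_1X_0}Ge^{u_0X_0},
\]
where the $N$ points of a Poisson process of intensity $\alpha/h$ divide $[0,t]$ into intervals, and $u_j$ is the integral of $1-\alpha$ over the $j$-th interval. Also $G=\E\,e^{h\xi X_1}$, with $\xi$ a standard exponential variable. Hence $R_{\hat X}(\alpha)=\E\,R_X(\tilde\alpha)$ for a random word with $\off(\tilde\alpha)=\off(\alpha)$ and $\on(\tilde\alpha)=h(\xi_1+\dots+\xi_N)$, the $\xi_j$ being independent copies of $\xi$. This compound Poisson variable has mean $\on(\alpha)$ and variance $2h\on(\alpha)$, and
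\[
\E\,e^{2b\on(\tilde\alpha)}=\exp\frac{2b\on(\alpha)}{1-2hb}\le e^{4b\on(\alpha)}.
\]
Thus $\E\|R_X(\tilde\alpha)\|^2\le e^{4bt}$. By the inequalities of Cauchy--Schwarz and Chebyshev, the event $|\on(\tilde\alpha)-\on(\alpha)|>\eps$ contributes at most $e^{2bt}\sqrt{2ht}/\eps$ to $R_{\hat X}(\alpha)$.

It remains to show that the term $X_0(1-G)$ in \eqref{X1h}, which need not be small, has a small effect. For $\sigma>0$ let $H(\sigma)=(1-G)e^{\sigma Y}$. If $u=\sigma/h$ and $N'$ is a Poisson variable of mean $u$, then $H(\sigma)=\E[(1-N'/u)G^{N'}]$. As in Chernoff's $\sqrt n$-lemma, the Cauchy--Schwarz inequality yields
\[
\|H(\sigma)\|\le u^{-1/2}e^{u(\gamma^2-1)/2}\le\sqrt{h/\sigma}\;e^{2b\sigma}.
\]
Let $x$ be the trajectory of $X^h$ associated with $\alpha$, with $|x(0)|=1$. Then $\dot x=\alpha Yx+\varphi$, where $|\varphi(s)|\le3be^{4bs}$, and
\[
(1-G)x(s)=H\Big(\int_0^s\alpha\Big)x(0)+\int_0^sH\Big(\int_v^s\alpha\Big)\varphi(v)\,dv .
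\]
Multiply by $\alpha(s)$ and integrate, using the argument of $H$ as a new variable:
\[
\int_0^t\alpha\,|(1-G)x|\le\Big(1+\int_0^t|\varphi|\Big)\int_0^t\|H(\sigma)\|\,d\sigma\le2\sqrt{ht}\,e^{6bt}.
\]
By \eqref{X1h} and variation of constants, $\|R_{X^h}(\alpha)-R_{\hat X}(\alpha)\|\le2b\sqrt{ht}\,e^{8bt}$. Adding the two errors proves the lemma.
\end{proof}

\section{Duality and splitting}\label{s-dich}

Throughout this section $Z\subset\M_d$ is a feedback class, $T>0$ and $0<\rho<\rho'<1$. We are given a sequence $X^n\in Z$ of block diagonal pairs, with fixed block sizes (a single block is allowed), such that
\[
\Lambda_{T,\rho}(X^n)<-\lambda_n,\qquad 0<\lambda_n\to+\infty.
\]
We assume that the first block $Y^n\in\M_k$ satisfies $\omega(Y^n)=\omega(X^n)$, and we set
\[
a_n=\max(\lambda_n,\omega(X^n)).
\]
The index $n$ is taken large and is often omitted. The letter $C$ denotes constants independent of $n$, and $\|\cdot\|$ is the Euclidean operator norm.

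Each block has a norm in which both components satisfy $\chi\le2a$. After conjugating each block according to John's theorem, we may therefore assume that
\begin{equation}\label{normal}
\|R_X(\alpha)\|\le\sqrt d\,e^{2a|\alpha|}\qquad\text{for every word }\alpha.
\end{equation}
The norm $\sup_\alpha e^{-2a|\alpha|}|R_X(\alpha)x|$ is then within a factor $\sqrt d$ of the Euclidean one. By Lemma~\ref{l-norm}(iii), it satisfies the hypotheses of Lemma~\ref{l-gain} with $b=Ca$.

For a subspace $U\subset\R^k$ with orthogonal projection $P_U$, let $f_U(g)=\|(1-P_U)gP_U\|$. We measure the irreducibility of the first block by
\[
\eta_n=\min\Big(1,\ \min_{0\ne U\ne\R^k}\ \max_{i=0,1}\ \max_{0\le t\le1/a_n}f_U\big(e^{tY^n_i}\big)\Big),
\]
with $\eta_n=1$ if $k=1$.

\subsection{Blocks far from being reducible}

\begin{proposition}\label{p-dual}
If $\eta_n\ge e^{-o(a_n)}$, then for large $n$ the pair $Y^n$ has a $(\rho',c_n)$-norm, with $c_n\to+\infty$.
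\end{proposition}

\begin{proof}
We first show that there is $\kappa=e^{-o(a)}$ with the following property: for all $g,g'\in M_k(\R)$ there exists a word $\gamma$ such that
\begin{equation}\label{connect}
|\gamma|\le k/a,\qquad\|gR_Y(\gamma)g'\|\ge\kappa\|g\|\|g'\|.
\end{equation}
Let $v_1$ be a unit vector. Suppose that $v_1,\dots,v_j$, with $j<k$, have the form $R_Y(\gamma)v_1$ with $|\gamma|\le(j-1)/a$ and span a parallelepiped of volume $V_j>0$. They are bounded by \eqref{normal}, so every unit vector of their span $U$ has coordinates at most $C/V_j$ in this basis. By definition of $\eta$, some $v_{j+1}=e^{tY_i}v_l$, with $t\le1/a$ and $l\le j$, is at distance at least $\eta V_j/C$ from $U$. Thus $V_{j+1}\ge\eta V_j^2/C$, and $V_k\ge e^{-o(a)}$. Every unit covector is then at least $V_k/C$ in modulus on one of the $v_j$. Taking for $v_1$ a top left singular vector of $g'$, and for the covector a top right singular vector of $g$, we get \eqref{connect}.

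Fix $\rho_1\in(\rho,\rho')$ and $s>0$ with $3s<(\rho_1-\rho)T$. Let $\phi:[0,1]\to\R$ be the least concave function such that
\[
\log\|R_Y(\alpha)\|\le s\,\phi(\on(\alpha)/s)\qquad\text{for all words of length }s.
\]
We claim that
\begin{equation}\label{phi}
\phi(\rho_1)\le-\lambda+o(a).
\end{equation}
Since $\phi$ is a concave envelope in one variable, there are two words $\alpha',\alpha''$ of length $s$ and $p\in[0,1]$ such that
\begin{gather*}
p\on(\alpha')+(1-p)\on(\alpha'')=\rho_1s,\\
p\log\|R_Y(\alpha')\|+(1-p)\log\|R_Y(\alpha'')\|\ge s(\phi(\rho_1)-1).
\end{gather*}
Arrange $\alpha'$ and $\alpha''$ in an infinite sequence so that, among any $N$ consecutive terms, the number of occurrences of $\alpha'$ differs from $Np$ by less than one. Concatenate these words. Before each new term insert a word given by \eqref{connect}, where $g$ is the matrix of the new term and $g'$ is the product built so far. Extend the resulting signal by $1$ for negative times.

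On any interval of length $T$ this signal has integral at least $\rho_1Ts/(s+k/a)-3s$, so it belongs to $\G(T,\rho T)$ for large $n$. Its fundamental matrix $g_N$ after $N$ terms therefore satisfies, as $N\to\infty$,
\[
Ns(\phi(\rho_1)-1)+N\log\kappa-O(1)\le\log\|g_N\|\le-\lambda Ns.
\]
This proves \eqref{phi}.

Let $u\mapsto\phi(\rho_1)+c(\rho_1-u)$ be a supporting line of $\phi$ at $\rho_1$. By Lemma~\ref{l-norm}(ii) and \eqref{phi}, there is a norm in which
\[
\chi(Y_0)\le\rho_1c-\lambda+o(a),\qquad\chi(Y_1)\le(\rho_1-1)c-\lambda+o(a).
\]
Since $\chi(Y_0)\ge-r(Y_0)\ge-C$, the first inequality gives $c\ge\lambda-o(a)$. The two inequalities then give $\omega(Y)\le c+o(a)$. Hence $c\ge a-o(a)$. So $c\to+\infty$, and the errors $o(a)$ are eventually smaller than $(\rho'-\rho_1)c$.
\end{proof}

\subsection{Blocks close to being reducible}

We begin by showing that fast decay survives the reduction of the gain and exponentially small perturbations, provided that the window is shortened.

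\begin{lemma}\label{l-robust}
Let $\delta>0$ and $h_n=e^{-\delta a_n}$. There exists $T'>0$ such that $\Lambda_{T',\rho'}(\tilde X^n)\to-\infty$ for every sequence with $\|\tilde X^n-(X^n)^{h_n}\|\le h_n$.
\end{lemma}

\begin{proof}
Fix $\rho_1\in(\rho,\rho')$ and a small $\tau>0$ with $\rho_1(T-4\tau)\ge\rho T$. Let $\mathcal W$ be the set of words with $\tau\le|\alpha|\le2\tau$ and $\on(\alpha)\ge\rho_1|\alpha|$. Any finite concatenation of such words, extended by $1$, belongs to $\G(T,\rho T)$. The supremum of $e^{\lambda|\alpha|}|R_X(\alpha)x|$ over these concatenations, including the empty one, is therefore a norm in which $R_X(\mathcal W)$ is bounded by $e^{-\lambda\tau}$. By \eqref{normal}, Lemma~\ref{l-balance} and $\lambda\le a$, there is $D$ with
\[
\|DR_X(\alpha)D^{-1}\|\le d^{3/2}e^{-\lambda\tau}\quad(\alpha\in\mathcal W),\qquad\|D\|\|D^{-1}\|\le Ce^{5da\tau}.
\]

Let $T'=3\tau/2$, and let $\alpha$ be a word of length $T'$ with $\on(\alpha)\ge\rho'T'$. If $\eps>0$ is small enough, independently of $n$ and $\alpha$, the words $\tilde\alpha$ of Lemma~\ref{l-gain} belong to $\mathcal W$. The bound $\chi(X_1^h)\le4b$ and variation of constants give $\|R_{\tilde X}(\alpha)-R_{X^h}(\alpha)\|\le Che^{5bT'}$. Altogether,
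\[
\|DR_{\tilde X}(\alpha)D^{-1}\|\le d^{3/2}e^{-\lambda\tau}+Ca\,e^{(C_0\tau-\delta/2)a},
\]
where $C_0$ depends only on $d$. We choose $\tau<\delta/(2C_0)$. The right-hand side then tends to zero, and $T'\Lambda_{T',\rho'}(\tilde X)$ is at most its logarithm.
\end{proof}

\begin{proposition}\label{p-split}
Suppose that $\eta_n\le e^{-\delta_0a_n}$ for some $\delta_0>0$. Then there are $T'>0$ and a sequence of block diagonal elements of $Z$, with fixed block sizes and one more block than $X^n$, along which $\Lambda_{T',\rho'}\to-\infty$.
\end{proposition}

\begin{proof}
After passing to a subsequence and conjugating the first block orthogonally, we may assume that the minimum defining $\eta_n$ is attained at a fixed subspace $U$. Let $Z_1$ be the set of elements of $Z$ that are block diagonal with the same block sizes as $X^n$. On $Z_1$, let $f$ be the sum of the values of $f_U$ on the two components of the first block. Let $g$ be the minimum of $1$ and of the distance to $Z_1\cap\{f=0\}$, with $g=1$ if this set is empty. Take $N$ as in \eqref{loj} and set $h=e^{-\delta a}$ with $\delta=\delta_0/(2N+2)$. The pair $X^h$ belongs to $Z_1$ by \eqref{stab}, and $\|X^h\|\le C/h$.

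We next estimate $f(X^h)$. The seminorm $f_U$ vanishes at $\Id$ and satisfies
\[
f_U(MM')\le f_U(M)\|M'\|+\|M\|f_U(M').
\]
With \eqref{normal}, this gives $f_U(e^{tY_1})\le C^{1+at}\eta$ for all $t\ge0$. Since $(1-hY_1)^{-1}=\int_0^\infty e^{-\xi}e^{h\xi Y_1}d\xi$ and $ah\to0$, we get $f_U((1-hY_1)^{-1})\le C\eta$. Expanding $tY_0$ as the logarithmic series of $e^{tY_0}$, with $t=(a+3\|Y_0\|)^{-1}$, we also get $f_U(Y_0)\le Ca\eta$. By \eqref{X1h}, $f(X^h)\le C\eta/h$.

Now $\eta\le h^{2N+2}$, so \eqref{loj} yields $g(X^h)^N\le Ch^{N+1}$. For large $n$ there is thus $\tilde X\in Z_1$, within distance $h$ of $X^h$, whose first block leaves $U$ invariant. Lemma~\ref{l-robust} applies to $\tilde X$. The block diagonal part of $\tilde X$ for the refined decomposition is a limit of conjugates of $\tilde X$. It therefore belongs to $Z$, and its exponent is not larger than that of $\tilde X$.
\end{proof}

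\section{Existence of the critical ratios}\label{s-main}

The results of the previous section allow one to split off a subsystem that has a suitable norm and that converges after rescaling.

\begin{proposition}\label{p-extract}
Let $Z\subset\M_d$ be a feedback class with $\inf_Z\Lambda_{T,\rho}=-\infty$, and let $0<\rho<\rho'\le1$. Then there exist $k\in\{1,\dots,d\}$, $\rho_*\in(0,\rho')$, $T_*>0$, numbers $c_n\to+\infty$ and elements $c_nY^n\oplus V^n$ of $Z$, with $Y^n\in\M_k$, such that:
\begin{description}
\item[(i)] $Y^n$ converges to a pair $Y$ that has a $(\rho_*,1)$-norm, and $Y_0$ is nilpotent;
\item[(ii)] $\Lambda_{T_*,\rho_*}(V^n)\to-\infty$ if $k<d$.
\end{description}
\end{proposition}

\begin{proof}
Consider all sequences of block diagonal elements of $Z$, with fixed block sizes, along which $\Lambda_{T_*,\rho_1}\to-\infty$ for some $T_*>0$ and some $\rho_1\in(0,\rho')$. Choose one with the largest number of blocks, and fix $\rho_1<\rho_2<\rho_*<\rho'$. After extracting a subsequence and conjugating, we are in the setting of Section~\ref{s-dich}, with $(T_*,\rho_1,\rho_2)$ in place of $(T,\rho,\rho')$. Maximality and Proposition~\ref{p-split} show that $\eta_n\ge e^{-o(a_n)}$ along a subsequence. By Proposition~\ref{p-dual}, the elements of this subsequence can be written as $c_nW^n\oplus V^n$, where $c_n\to+\infty$ and $W^n$ has a $(\rho_2,1)$-norm $\nu_n$. Property (ii) holds.

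We have $r(W_0^n)\to0$. By Lemma~\ref{l-norm}(iii), Lemma~\ref{l-gain} applies to $W^n$ and $\nu_n$ with a constant $b$ independent of $n$. Take $h=\eps^4$ and $Y^n=(W^n)^h$. For $\eps$ small, independently of $n$, all words of length one satisfy
\[
\|R_{Y^n}(\alpha)\|_{\nu_n}\le e^{\rho_2-\on(\alpha)+\eps}+C\eps\le e^{\rho_*-\on(\alpha)}.
\]
Moreover $c_nY^n\oplus V^n\in Z$ by \eqref{stab}, and $Y^n$ is bounded with respect to $\nu_n$. After conjugating according to John's theorem and extracting, $\nu_n$ converges to a norm and $Y^n$ to a pair $Y$ with $r(Y_0)=0$. The displayed inequality passes to the limit, and Lemma~\ref{l-norm}(ii) gives (i).
\end{proof}

The remaining block $V^n$ does not come from a fixed control system. This is the reason for stating the next result for arbitrary feedback classes.

\begin{proposition}\label{p-window}
Let $Z\subset\M_d$ be a feedback class and $0<\rho<\rho'\le1$. If $\inf_Z\Lambda_{T,\rho}=-\infty$ for some $T>0$, then $\inf_Z\Lambda_{T',\rho'}=-\infty$ for every $T'>0$.
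\end{proposition}

\begin{proof}
We argue by induction on $d$. Apply Proposition~\ref{p-extract} and fix $\rho_1\in(\rho_*,\rho')$. Let $\mathcal N$ be an open ball centered at $Y$ whose elements all have a $(\rho_1,1)$-norm. Given $L>0$, set
\[
\mathcal U=\{cY'\mid Y'\in\mathcal N,\ c\ge L/(\rho'-\rho_1)\}.
\]
This set is semialgebraic and contains $c_nY^n$ for large $n$. By \eqref{cert}, $\Lambda_{T',\rho'}\le-L$ on $\mathcal U$. If $k=d$, and in particular if $d=1$, there is nothing more to prove. Otherwise let
\[
Z'=\{V\in\M_{d-k}\mid W\oplus V\in Z\text{ for some }W\in\mathcal U\}.
\]
The set $Z'$ is semialgebraic by the Tarski--Seidenberg theorem. It inherits from $Z$ the spectral bound and the stability under conjugation and under \eqref{stab}. Its closure is therefore a feedback class, and it contains $V^n$ for large $n$. By (ii) and the induction hypothesis, $\Lambda_{T',\rho'}$ is unbounded below on the closure of $Z'$. By upper semicontinuity it is unbounded below on $Z'$ itself. So $Z$ contains a direct sum of two pairs on each of which $\Lambda_{T',\rho'}\le-L$. Since $L$ is arbitrary, the proof is complete.
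\end{proof}

We can now state the main result.

\begin{theorem}\label{t-main}
Let $(A,B)\in M_d(\R)\times M_{d,m}(\R)$ be controllable. There exists $\rho_c(A,B)\in[0,1]$ such that, for all $0<\mu\le T$,
\begin{align*}
\RC_{T,\mu}(A,B)&=+\infty\quad\text{if }\mu/T>\rho_c(A,B),\\
\RC_{T,\mu}(A,B)&<+\infty\quad\text{if }\mu/T<\rho_c(A,B).
\end{align*}
The same statement holds for $\RD_{T,\mu}(A,B)$ with $\rho_d(A,B):=\rho_c(-A,-B)$. In particular, the generalized pole-shifting property holds if $\mu/T>\max(\rho_c,\rho_d)$ and fails if $\mu/T<\max(\rho_c,\rho_d)$.
\end{theorem}

\begin{proof}
Let $\rho_c$ be the infimum of $\mu/T$ over all $(T,\mu)$ with $\RC_{T,\mu}(A,B)=+\infty$. This set of ratios contains $1$ by the classical pole-shifting theorem. The second assertion holds by definition. The first follows from \eqref{RCZ} and Proposition~\ref{p-window}. The statement on divergence follows from Lemma~\ref{l-unif}.
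\end{proof}

\begin{remark}
Adding $\lambda\,\Id$ to $A$ lowers $\RC_{T,\mu}$ by $\lambda$. Hence, if $\mu/T<\rho_c(A,B)$ and $\lambda$ is large, no linear feedback stabilizes the controllable pair $(A+\lambda\,\Id,B)$ uniformly over $\G(T,\mu)$.
\end{remark}

Proposition~\ref{p-extract} also reduces lower bounds on $\rho_c$ to questions about one nilpotent matrix and one norm. Call \emph{test class} a union $\mathcal C$ of closed semialgebraic sets $\mathcal C_k\subset\M_k$, $1\le k\le d$, with two properties. First, each $\mathcal C_k$ is stable under conjugation, positive scaling and \eqref{stab}. Second, whenever $Y\oplus V\in\mathcal C$, one of $Y$ and $V$ belongs to $\mathcal C$.

\begin{cor}\label{c-test}
Let $(A,B)$ be controllable and let $\mathcal C$ be a test class containing $(A,A+BK)$ for all $K$. For every $\rho\in(\rho_c(A,B),1)$, there is $Y\in\mathcal C$ such that $Y_0$ is nilpotent and $Y$ has a $(\rho,1)$-norm.
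\end{cor}

\begin{proof}
The sets $Z_j=\mathcal C_j\cap\{r(X_0)\le r(A)\}$ are feedback classes. Take the least $j$ such that $\inf_{Z_j}\Lambda_{T,\rho_1}=-\infty$ for some $T>0$ and $\rho_1\in(0,\rho)$; the value $j=d$ has this property. Apply Proposition~\ref{p-extract} to $Z_j$, with $(\rho_1,\rho)$ in place of $(\rho,\rho')$. If $k<j$, the minimality of $j$ shows that $V^n\notin\mathcal C$ for large $n$. So in all cases $Y^n\in\mathcal C$ for large $n$, and hence $Y\in\mathcal C$.
\end{proof}

\section{Estimates of the critical ratios}\label{s-bounds}

\begin{theorem}\label{t-bounds}
Let $(A,B)$ be controllable, let $\beta=\beta(A,B)$ be given by \eqref{beta}, and let $\varrho$ be either $\rho_c(A,B)$ or $\rho_d(A,B)$. Then
\begin{equation}\label{b1}
\frac\beta{4e}\le\varrho\le\beta<1.
\end{equation}
If $\beta>0$, one also has
\begin{equation}\label{b2}
1-\varrho\le\frac{2(1-\beta)}{\beta}\log\frac{2e}{1-\beta}\qquad\text{and}\qquad1-\varrho\le2\pi\,\frac{\rank B}{d}.
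\end{equation}
\end{theorem}

Since $\beta(-A,-B)=\beta(A,B)$, it suffices to consider $\rho_c$.

\subsection{The upper bound}

\begin{proposition}\label{p-upper}
Let $\beta<\rho<1$ and $c>r(A)/(\rho-\beta)$. There exists $K$ such that $(A,A+BK)$ has a quadratic $(\rho,c)$-norm. Consequently, $\rho_c\le\beta$.
\end{proposition}

\begin{proof}
Let $F$ be a matrix of full row rank with kernel $\Ran B$, and let $A_0=A-\rho c$. We look for a symmetric $Q$ such that
\begin{equation}\label{lmi}
A_0Q+QA_0^T<0,\qquad F\big((A_0+c)Q+Q(A_0+c)^T\big)F^T<0,
\end{equation}
the second condition being void if $B$ is onto. Suppose that there is none. Separating a linear subspace from an open convex cone, we find positive semidefinite matrices $P_1$ and $P_2$, with $\Ran B\subset\ker P_2$ and $H:=P_1+P_2\ne0$, such that
\[
A_0^TH+HA_0=-2cP_2.
\]
The subspace $U=\ker H$ is contained in $\ker P_2$, so this identity shows that it is $A$-invariant. Pass to $\R^d/U$, of dimension $n\ge1$, where $H$ is positive definite, and denote the induced objects by bars. Multiplying by $\bar H^{-1}$, taking traces and using $\bar P_2\le\bar H$, we obtain
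\[
n\rho c-\Tr\bar A=c\Tr(\bar H^{-1}\bar P_2)\le c\rank P_2\le c\codim(U+\Ran B)\le c\beta n.
\]
This contradicts the choice of $c$.

So \eqref{lmi} has a solution $Q$, which is positive definite because $A_0$ is Hurwitz. The second inequality implies, by Finsler's lemma, that $(A_0+c)Q+Q(A_0+c)^T<2\theta BB^T$ for large $\theta$. Take $K=-\theta B^TQ^{-1}$ and the norm $(x^TQ^{-1}x)^{1/2}$. The last assertion follows from \eqref{cert} by letting $c\to+\infty$.
\end{proof}

\subsection{The lower bounds}

Assume that $0<\beta<1$ and fix $\rho\in(\rho_c,1)$. It suffices to prove the remaining inequalities with $\rho$ in place of $\varrho$.

Let $\mathcal C$ consist of the pairs $X$ for which some proper $X_0$-invariant subspace $U$ satisfies
\[
\codim(U+\Ran(X_1-X_0))\ge\beta\codim U.
\]
We check that this is a test class. Closedness follows from the compactness of Grassmannians and the semicontinuity of rank, and the stability properties are clear. Suppose that $U$ is such a subspace for a direct sum acting on $E_1\oplus E_2$. The quotient by $U$ has the invariant subspace $E_1/(U\cap E_1)$, with quotient $E_2/\mathrm{pr}_2U$. The dimensions of these two spaces add up to $\codim U$. The ranks of the maps that $X_1-X_0$ induces from $E_1$ and $E_2$ into them add up to at most $(1-\beta)\codim U$. Hence one of the two summands belongs to $\mathcal C$.

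Corollary~\ref{c-test} provides $Y\in\mathcal C_k$, with $Y_0$ nilpotent, and a $(\rho,1)$-norm. Let $U$ be the corresponding subspace and $n=\codim U$. Let $F:\R^k\to\R^p$ be a surjection with kernel $U+\Ran(Y_1-Y_0)$. Then $p\ge\beta n$ and $FY_0=FY_1$. We denote by $\bar Y_0$ and $\bar F$ the maps induced on $\R^k/U$.

\medskip\noindent\emph{Proof of the lower bound in \eqref{b1}.}
Choose $x_1,\dots,x_p$ in the unit ball of $\C^k$ so as to maximize $\Delta=|\det(Fx_1,\dots,Fx_p)|$; then $\Delta>0$. Let $S$ be the matrix with columns $(\rho-Y_1)^{-1}x_j$. These lie in the unit ball by \eqref{res}. Set
\[
q(w)=\det\big(F(1-wY_0)^{-1}(\rho-Y_0)S\big).
\]
Since $FY_0=FY_1$, we have $|q(0)|=\Delta$. Let $\bar S$ be the image of $(\rho-Y_0)S$ in the complexification of $\R^k/U$. As $\det(1-w\bar Y_0)=1$, the Schur formula gives
\[
q(w)=\pm\det\begin{pmatrix}1-w\bar Y_0&\bar S\\ \bar F&0\end{pmatrix}.
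\]
Thus $q$ is a polynomial of degree at most $n-p$.

Write $w=1/s=(1-\zeta)/(2\rho)$ with $|\zeta|<1$, so that $s-\rho=\rho(1+\zeta)/(1-\zeta)$. We have
\[
(1-wY_0)^{-1}(\rho-Y_0)=s\big(1+(\rho-s)(s-Y_0)^{-1}\big).
\]
By \eqref{res}, the norm of this matrix is at most
\[
\frac{2\rho}{|1-\zeta|}+\frac{2\rho|1+\zeta|}{1-|\zeta|^2}\le\frac{4\rho}{1-|\zeta|}.
\]
The maximality of $\Delta$ yields $|q|\le\Delta(4\rho/\beta)^p$ on the circle $|\zeta|=1-\beta$. Apply the maximum principle to $q/\zeta^{n-p}$ outside this circle and evaluate at $\zeta=1$. This gives
\[
1\le(1-\beta)^{-(n-p)/p}\,\frac{4\rho}\beta\le(1-\beta)^{-(1-\beta)/\beta}\,\frac{4\rho}\beta\le\frac{4e\rho}\beta.
\]
\hfill$\square$

\medskip\noindent\emph{Proof of the first inequality in \eqref{b2}.}
Every centrally symmetric convex body $\Omega\subset\R^k/U$ satisfies
\[
|\Omega|\le|\bar F\Omega|\,|\Omega\cap\ker\bar F|\le\binom np|\Omega|,
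\]
for compatibly normalized volumes. The first inequality follows from Brunn's theorem, and the second is due to Rogers and Shephard \cite{RS}. Let $\Omega$ be the image of the unit ball and $\Omega'=\rho^{-1}(2\rho-\bar Y_0)\Omega$. Nilpotency gives $|\Omega'|=2^n|\Omega|$. By \eqref{res} and $FY_0=FY_1$,
\[
\Omega'\supset\Omega,\qquad\bar F\Omega'\supset\frac{1+\rho}\rho\,\bar F\Omega.
\]
Hence $((1+\rho)/\rho)^p\le2^n\binom np$. Put $x=1-p/n\le1-\beta$. Since $x\log(2e/x)$ is increasing on $[0,1]$, we deduce that
\[
\frac{1-\rho}2\le\log\frac{1+\rho}{2\rho}\le\frac np\,x\log\frac{2e}x\le\frac{1-\beta}\beta\log\frac{2e}{1-\beta}.
\]
\hfill$\square$

\medskip\noindent\emph{Proof of the second inequality in \eqref{b2}.}
We now apply Corollary~\ref{c-test} to the test class of pairs $X\in\M_k$ with $\rank(X_1-X_0)\le k\rank B/d$. Let $Y$ be the resulting pair and, for $\Re s>\rho$, let $\Phi(s)=(s-Y_0)^{-1}(s-Y_1)$. Every convex combination of $Y_0$ and $Y_1$ satisfies $\chi\le\rho$. So $1-\alpha+\alpha\Phi(s)$ is invertible for all $\alpha\in[0,1]$, that is, $\Phi(s)$ has no eigenvalue in $(-\infty,0]$. At most $\rank(Y_1-Y_0)$ of its eigenvalues differ from $1$. The sum of their principal arguments is a continuous argument of $\det\Phi(s)$ that vanishes at infinity. If $\lambda_1,\dots,\lambda_k$ are the eigenvalues of $Y_1$, it follows that
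\[
k\arg s-\sum_j\arg(s-\lambda_j)\le\pi k\rank B/d.
\]
Here $\Re\lambda_j\le\rho-1$. For $s$ in the upper half-plane,
\[
\arg(s-\lambda_j)+\arg(s-\bar\lambda_j)=\arg\big((s-\Re\lambda_j)^2+(\Im\lambda_j)^2\big)\le2\arg(s+1-\rho).
\]
Letting $s\to\rho+i\sqrt\rho$, we conclude that
\[
\frac{1-\rho}2\le\arcsin\frac{1-\rho}{1+\rho}=\arctan\frac1{\sqrt\rho}-\arctan\sqrt\rho\le\pi\,\frac{\rank B}d.
\]
This completes the proof of Theorem~\ref{t-bounds}.\hfill$\square$

\begin{cor}
(i) The generalized pole-shifting property holds whenever $\mu/T>\beta(A,B)$. It holds for all $0<\mu\le T$ if and only if $B$ is onto.

(ii) For $m\le d$ and generic $(A,B)$, both critical ratios $\varrho$ satisfy
\[
\frac{d-m}{4e\,d}\le\varrho\le\frac{d-m}d,\qquad\frac md\le1-\varrho\le2\pi\frac md.
\]
\end{cor}

\begin{proof}
Point (i) follows from \eqref{b1}. For (ii), generically $A$ has simple complex spectrum and, in an eigenbasis, no $m\times m$ minor of $B$ vanishes. In a quotient of dimension $n$, the matrix $B$ then has rank $\min(n,m)$. Hence $\beta=1-m/d$.
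\end{proof}

\section{The corank-one case}\label{s-corank}

In this section $\Ran B=\ker\ell$ for a nonzero row vector $\ell$, and $n$ is the dimension of the span of $\ell,\ell A,\ell A^2,\dots$. The pair $(A,B)$ is controllable if and only if $n\ge2$, and $\beta(A,B)=1/n$. Define
\[
\kappa_n=\max\{-P'(0)\mid P\in\R[t],\ \deg P<n,\ P(0)=1,\ |P(t)|\le e^t\text{ for all }t\ge0\}.
\]

\begin{theorem}\label{t-corank}
If $(A,B)$ is controllable and $\rank B=d-1$, then
\[
\rho_c(A,B)=\rho_d(A,B)=\frac1{1+\kappa_n}.
\]
\end{theorem}

\begin{proof}
The pairs $(A,B)$ and $(-A,-B)$ have the same $n$, so we only consider $\rho_c$.

Consider the pairs $X$ that admit a nonzero row vector $\ell'$ such that $\ell'X_0=\ell'X_1$ and the vectors $\ell'X_0^j$ span a space of dimension at most $n$. They form a test class: for a direct sum, restrict $\ell'$ to a summand on which it does not vanish. Given $\rho\in(\rho_c,1)$, let $Y$ be provided by Corollary~\ref{c-test}. Normalize the corresponding $\ell'$ to have dual norm one, and choose a unit vector $x$ with $\ell'x=1$. Since $Y_0$ is nilpotent, $P(t)=\ell'e^{tY_0/\rho}x$ is a polynomial of degree less than $n$. It satisfies $P(0)=1$ and $|P(t)|\le e^t$ for $t\ge0$. Moreover, $\ell'e^{tY_1}x\le e^{(\rho-1)t}$ for $t\ge0$, with equality at $t=0$. Hence
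\[
\rho P'(0)=\ell'Y_1x\le\rho-1 .
\]
Thus $\rho\ge1/(1+\kappa_n)$, which proves the lower bound.

For the upper bound, complete $\ell x,\dots,\ell A^{n-1}x$ to a system of linear coordinates. For large $c$, multiply the $j$-th coordinate by $c^{1-j}$ if $j\le n$, and by $c^{-n}$ if $j>n$. In the new coordinates $\ell$ is still the first coordinate, and $A/c$ converges, as $c\to+\infty$, to $N=J_n\oplus0$, where $J_n$ is the nilpotent Jordan block. On this space consider the norm
\[
\nu(x)=\max\Big(\sup_{t\ge0}e^{-t}|\ell e^{tN}x|,\ \max_{j>n}|x_j|\Big),
\]
in which $\chi(N)\le1$. Let $P$ be an extremal polynomial and $v=(P(0),\dots,P^{(n-1)}(0),0,\dots,0)^T$. Then $\ell v=\nu(v)=1$ and $\ell Nv=-\kappa_n$, so $\Pi=v\ell$ is a projection of norm one. For $\theta>\kappa_n$ set
\[
N_1=-\kappa_n+(\theta-\kappa_n)(\Pi-1)+\Pi N(1-\Pi).
\]
One checks that $\ell N_1=\ell N$, that is, $N_1-N$ takes values in $\Ran B$.

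Along $\dot x=N_1x$, the vector $y=(1-\Pi)x$ satisfies $\dot y=-\theta y$. Since $\chi(\Pi-1)\le0$, the right derivative of $\nu(x)$ is at most $-\kappa_n\nu(x)+\|N\|\nu(y)$. Consequently, if $\eps>0$ and $\theta\ge\kappa_n+\|N\|/\eps$, then in the norm $\nu(x)+\eps\nu((1-\Pi)x)$ we have
\[
\chi(N_1)\le-\kappa_n,\qquad\chi(N)\le1+2\eps\|N\|.
\]
Given $\rho>1/(1+\kappa_n)$, take $\eps$ small. For all large $c$, this norm is then a $(\rho,(1+\kappa_n)c)$-norm for the closed loop $(A,A+c(N_1-N))$, written in the new coordinates. We conclude by \eqref{cert}.
\end{proof}

\begin{remark}
All controllable pairs of corank one in dimension $d$ have controllability indices $(2,1,\dots,1)$, so they are feedback equivalent. However, $n$ takes every value from $2$ to $d$. For $n=2$, the extremal line $\kappa_2t-1$ is tangent to $e^t$, so that $\kappa_2(\log\kappa_2-1)=1$ and the critical ratio is $0.2178\ldots$. For $n\ge5$ it is at most $1/5$, by \eqref{b1}. Hence the critical ratio is not determined by $d$ and $m$, nor even by the Brunovsk\'y form of $(A,B)$.
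\end{remark}

\end{document}
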